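# Open mapping and strong unique continuation on pseudoconcave almost CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Nacinovich proved a maximum modulus principle and weak unique continuation for CR functions on weakly pseudoconcave almost CR manifolds. We strengthen the first to an open mapping theorem, under a weaker condition on the Levi forms and with less regularity. We then show that a CR function on a weakly pseudoconcave manifold vanishes near any noncharacteristic submanifold of codimension two along which it is flat. This is false in codimension three. In particular, strong unique continuation can fail on smooth, formally integrable, pseudoconcave CR manifolds.

## 1. Introduction

Let $(M,HM,J)$ be a smooth almost CR manifold of CR dimension $n\ge1$, with Levi forms $\mathcal L_\xi$, $\xi\in H^0M$. We use the terminology of [HN03].

- $M$ is *weakly pseudoconcave* if all $\mathcal L_\xi$ are trace-free for some smooth Hermitian metric on $HM$.
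- $M$ is *pseudoconcave* if $\mathcal L_\xi$ has eigenvalues of both signs for every $\xi\neq0$.
- A *leaf* is a Sussmann leaf of $HM$, with its own manifold and almost CR structure.
- A submanifold $\Sigma$ is *noncharacteristic* at $x$ if $T_x\Sigma+H_xM=T_xM$.

The CR equations are understood in the sense of distributions.

### Previous results

Let $M$ be weakly pseudoconcave. Hill and Nacinovich [HN03, Theorem 5.2] proved that a $C^2$ CR function on a leaf is constant if its modulus attains a maximum. They also proved weak unique continuation along leaves, extending [DCN, HN00].

Later work [AHNP, NP17] replaced the metric by smooth semidefinite tensors annihilated by the Levi forms, and obtained hypoellipticity and maximum modulus principles. The maximum principles of [NP24] concern subsets of complex spaces.

Uniqueness for functions that are flat along a noncharacteristic submanifold is known when $M$ is embedded [BT]. For abstract CR manifolds on which CR distributions are smooth, Nacinovich and Porten proved strong unique continuation at the points of a dense open set [NP17, Proposition 2.5 of the arXiv version]. They remark that without embeddability, unique continuation "should even be more likely true". To my knowledge, the question at the remaining points was open.

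### New results

**Definition.** Fix a Hermitian metric on $HM$. We call $M$ *balanced* if, over each compact set, there is $C>0$ with
$$\lambda_{\max}(\mathcal L_\xi)\le -C\,\lambda_{\min}(\mathcal L_\xi)\qquad\text{for all }\xi\in H^0M .$$

This does not depend on the metric. Weakly pseudoconcave manifolds are balanced, with $C=n$. The converse is false (Example 3.1).

**Theorem A.** *Let $M$ be balanced, and let $u$ be a nonconstant CR function on a leaf $\mathcal F$. Assume that $u$ is locally Lipschitz, or merely continuous if $M$ is weakly pseudoconcave. Then:*

1. *$u(\mathcal F)$ is open in $\mathbb C$;*
2. *$u$ is not constant on any nonempty open subset of $\mathcal F$;*
3. *if $\mathcal F$ is minimal at $x$, then $u$ maps every neighbourhood of $x$ onto a neighbourhood of $u(x)$.*

Applied to open subsets of $M$, this contains Theorems 5.2 and 5.3 of [HN03]. It is not enough to assume that each Levi form is zero or indefinite (Example 3.2).

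**Theorem B.** *Let $M$ be weakly pseudoconcave. Let $\Sigma$ be a submanifold of codimension $m\ge2$, noncharacteristic at $x_0$, and let $r$ be the distance to $\Sigma$. Let $u$ be a continuous CR function on $M$. Suppose that, on a fixed neighbourhood of $x_0$ and for every $\nu>0$,*
$$|u|\le C_\nu r^\nu\quad(\text{if }m=2),\qquad |u|\le C_\nu\exp(-\nu r^{2-m})\quad(\text{if }m\ge3).$$
*Then $u$ vanishes near $x_0$ and on the leaf through $x_0$.*

**Theorem C.** *Let $m\in\{3,4\}$ and $0<\alpha<m-2$. There exist*

- *a smooth, formally integrable CR manifold $M$ of CR codimension $3$, both pseudoconcave and weakly pseudoconcave,*
- *a noncharacteristic submanifold $\Sigma\subset M$ of codimension $m$, and*
- *a smooth CR function $U$ on $M$ that vanishes on no nonempty open set,*

*such that $|U|\le C\exp(-r^{-\alpha})$, where $r$ is the distance to $\Sigma$. In particular, $U$ vanishes to infinite order at every point of $\Sigma$.*

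So codimension two is the exact limit for uniqueness from infinite-order vanishing, and the exponent $m-2$ in Theorem B is sharp for $m=3,4$. The restriction to a dense open set in [NP17] cannot be removed. We do not decide whether counterexamples exist in CR codimension $1$ or $2$.

## 2. A comparison principle

Let $M$ be balanced. In this section CR functions have the regularity required in Theorem A.

Fix a small coordinate ball $V$ and an orthonormal frame $L_1,\dots,L_n$ of $T^{1,0}M$ near $\overline V$. Up to a constant factor, $\mathcal L_\xi$ has matrix $\big(i\xi([L_j,\bar L_k])\big)$.

**Lemma 2.1.** *For each $x\in V$ there is a Hermitian matrix $\Omega(x)$ with $I\le\Omega(x)\le(1+nC)I$ and*
$$\sum\Omega_{jk}(x)[L_j,\bar L_k](x)\in\mathbb C\otimes H_xM .$$

*Proof.* Pair Hermitian matrices by $\langle\Omega,A\rangle=\sum\Omega_{jk}A_{jk}$. The Levi matrices at $x$ form a real vector space $\mathcal A$. Suppose that the compact convex set
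$$\{I+Q: Q\ge0,\ \operatorname{tr}Q\le nC\}$$
misses $\mathcal A^\perp$. By separation, some $A\in\mathcal A$ pairs positively with every element of this set. A suitable $Q$ of rank one gives the value $\operatorname{tr}A+nC\lambda_{\min}(A)\le0$, a contradiction. ∎

The vector in Lemma 2.1 is purely imaginary. It therefore equals $\bar W-W$, where $W=\sum w_j(x)L_j$ and the $w_j$ are bounded. Freezing these coefficients at $x$, put
$$P_x=\sum\Omega_{jk}(x)L_j\bar L_k-\sum\overline{w_j(x)}\,\bar L_j .$$
Then $P_x-\bar P_x$ is a smooth vector field vanishing at $x$.

Define $P\phi(x)=(P_x\phi)(x)$. This is a real operator with bounded, possibly discontinuous, coefficients. For real $\phi$,
$$P(G\circ\phi)=G'P\phi+G''|\nabla\phi|^2,\qquad |\nabla\phi|^2:=\sum\Omega_{jk}L_j\phi\,\bar L_k\phi\ge\sum|L_j\phi|^2 .$$

If $M$ is weakly pseudoconcave, we use the trace-free metric and take $\Omega=I$. Then the $w_j$ are smooth, and $P$ is the operator used in [HN03]. In this case we take $P_x=P$ for all $x$, so that $P_x-\bar P_x=0$.

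**Lemma 2.2.** *Let $u$ be CR near $x$, let $G$ be smooth and subharmonic near $u(x)$, and let $\phi$ be smooth and real. If $g=G\circ u+\phi$ has a local maximum at $x$, then $P\phi(x)\le0$.*

*Proof.* After a constant change of frame, $P_x=\sum L_j\bar L_j-\bar W$. Put $T=P_x-\bar P_x$. Let $u_\nu$ be mollifications of $u$. They converge locally uniformly, and $\bar L_ju_\nu\to0$ in $L^2_{\rm loc}$ by Friedrichs' lemma.

We also have $L_ju_\nu\to L_ju$ and $Tu_\nu\to Tu$ in $L^2_{\rm loc}$, with $|Tu|\le C|\cdot-x|$. This is clear if $u$ is Lipschitz. Otherwise $T=0$, and integration by parts gives
$$\sum\|L_jv\|^2\le C\Big(\sum\|\bar L_jv\|^2+\|v\|^2\Big),\qquad v\in C_c^\infty(V).$$
The claim follows by applying this to cutoffs of $u_\nu-u_\mu$.

For $g_\nu=G\circ u_\nu+\phi$, the chain rule gives
$$
\begin{aligned}
P_xg_\nu={}&P_x\phi+G_\zeta P_xu_\nu+G_{\bar\zeta}\,\overline{(P_xu_\nu-Tu_\nu)}\\
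&+G_{\zeta\bar\zeta}\sum\big(|L_ju_\nu|^2+|\bar L_ju_\nu|^2\big)+2\operatorname{Re}\sum G_{\zeta\zeta}L_ju_\nu\,\bar L_ju_\nu .
\end{aligned}
$$
The last sum tends to $0$ in $L^1_{\rm loc}$. Moreover $\int f_\nu P_xu_\nu\to0$ whenever the $f_\nu$ have support in a fixed compact set and $f_\nu$, $L_jf_\nu$ are bounded in $L^2$. Hence, for every convex nondecreasing $\Theta\in C^2(\mathbb R)$,
$$\operatorname{Re}P_x\Theta(g)\ge\Theta'(g)\big(\operatorname{Re}P_x\phi-C|Tu|\big)\tag{2.1}$$
in the sense of distributions.

Suppose that $P\phi(x)>0$. After subtracting $|\cdot-x|^4$ and a constant from $\phi$, the function $g$ has the strict local maximum $0$ at $x$. The bracket in (2.1) is at least $c>0$ on a small neighbourhood of $x$.

Take $\Theta(t)=(t+\eta)_+^3$. For small $\eta>0$, the function $\Theta(g)$ has compact support in that neighbourhood. Testing (2.1) against $1$ gives
$$0<c\int\Theta'(g)\le C\int\Theta(g)\le C\eta\int\Theta'(g),$$
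with $C$ independent of $\eta$. This is false for small $\eta$. ∎

Call an upper semicontinuous function $v:V\to[-\infty,\infty)$ a *subsolution* if
$$\max_{\overline O}(v+\phi)=\max_{\partial O}(v+\phi)$$
whenever $O\Subset V$ is open, $\phi$ is smooth near $\overline O$, and $P\phi>0$ in $O$. Locally uniform limits of continuous subsolutions are subsolutions. By Lemma 2.2, $\log|u|$ is a subsolution when $u$ is CR.

Call a closed set $Z\subset V$ *invariant* if it is a union of leaves of $V$.

**Lemma 2.3.** *The following sets are invariant:*

(a) *the zero set of a continuous subsolution $v\le0$;*

(b) *the support of a CR function $u$.*

*Proof.* We use the Hopf–Bony barrier argument. Suppose that the set $Z$ in question is not invariant. By the trapping lemma [HN03, Proposition 2.1], there are $x_1\in Z$ and a smooth $f$ with $f\le f(x_1)=0$ on $Z$ and $df|_{H_{x_1}M}\ne0$. Subtracting $|\cdot-x_1|^2$, we may assume that $f<0$ on $Z\setminus\{x_1\}$.

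For large $\gamma$, the function $\phi=e^{\gamma f}-1$ satisfies $P\phi>0$ on a small ball $O$ about $x_1$. Also $\phi(x_1)=0$, and $\phi\le-2c$ on $Z\cap\partial O$ for some $c>0$.

In case (a), for small $\eta>0$ the function $v+\eta\phi$ is negative on $\partial O$ and zero at $x_1$. This is impossible.

In case (b), choose $x_2\in O$ with $u(x_2)\ne0$ and $\phi(x_2)>-c$. Comparison with $\nu\phi$ gives $\log|u(x_2)|-\nu c\le C-2\nu c$ for all $\nu>0$. This is also impossible. ∎

## 3. Proof of Theorem A

Every characteristic covector of $\mathcal F$ is the restriction of one of $M$, with the same Levi form. So we may assume that $M=\mathcal F$. A nonempty closed set that is invariant near each of its points is then all of $\mathcal F$. Assertion 2 follows from Lemma 2.3(b), applied to $u$ minus a constant.

**Assertion 1.** Suppose that some value of $u$, say $0$, is not interior to $u(\mathcal F)$. Choose $a_\nu\notin u(\mathcal F)$ with $a_\nu\to0$. Let $Z=\{u=0\}$, and let $V$ be a coordinate ball about a point of $Z$ on which $|u|<1$.

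Let $\gamma$ be a loop in $V\setminus Z$. For large $\nu$, the loop $u\circ\gamma$ has the same winding number about $0$ as about $a_\nu$. The latter is zero, because $V$ is simply connected and $u$ omits $a_\nu$. Thus $u$ has a continuous logarithm on $V\setminus Z$. Put
$$f=1/\log u\quad\text{on }V\setminus Z,\qquad f=0\quad\text{on }V\cap Z .$$
Then $f$ is continuous, and $\operatorname{Re}f<0$ off $Z$.

We claim that $\operatorname{Re}f$ is a subsolution on all of $V$. As in the classical theorem of Radó, the reason is that a point of $\mathbb C$ is polar.

Take $\chi\in C^\infty(\mathbb C)$ equal to $0$ for $|\zeta|\le1$ and to $1$ for $|\zeta|\ge2$. Take a smooth radial $\Psi$, zero for $|\zeta|\le\frac12$, whose Laplacian has compact support and is at least $|\Delta(\chi\operatorname{Re}\zeta)|$. Then $\Psi=O(\log(2+|\zeta|))$. The functions
$$G_\eta(\zeta)=\chi(\zeta/\eta)\operatorname{Re}\zeta+\eta\Psi(\zeta/\eta)$$
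are smooth and subharmonic, vanish near $0$, and converge locally uniformly to $\operatorname{Re}\zeta$ as $\eta\to0$.

Now $G_\eta\circ f$ vanishes near $Z$. Near any other point it is a smooth subharmonic function of $u$. By Lemma 2.2 it is a subsolution, and hence so is its limit $\operatorname{Re}f$.

By Lemma 2.3(a), $Z\cap V$ is invariant. Therefore $Z=\mathcal F$, contrary to hypothesis.

**Assertion 3.** Let $\omega$ be an open neighbourhood of $x$. The leaf of $\omega$ through $x$ is open, so $u$ is nonconstant on it by assertion 2. Apply assertion 1 to this leaf. ∎

An elliptic counterpart of Theorem A is Fuglede's theorem that nonconstant harmonic morphisms of Riemannian manifolds are open [Fu].

In the next two examples $M=\{\operatorname{Im}w=q(z)\}\subset\mathbb C^3$. Its Levi forms are the real multiples of the complex Hessian of $q$.

**Example 3.1.** Let $q=|z_1|^4-3|z_1z_2|^2+|z_2|^4$. The Hessian has entries $O(|z|^2)$ and determinant
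$$16|z_1z_2|^2-12(|z_1|^4+|z_2|^4)\le-2|z|^4 .$$
So $M$ is balanced. Along the two axes the Hessian is proportional to $\operatorname{diag}(4,-3)$ and $\operatorname{diag}(-3,4)$. Hence every continuous semidefinite tensor annihilated by the Levi forms vanishes at $z=0$. In particular, $M$ is not weakly pseudoconcave.

**Example 3.2.** Let $q=(\operatorname{Re}z_1)^4(1-|z_2|^2)$ on $|z_2|<1$. The Hessian vanishes where $\operatorname{Re}z_1=0$. Elsewhere its diagonal entries have opposite signs, so it is indefinite. The hypersurface has finite type and is a single leaf. Nevertheless the nonconstant CR function $e^{iw}$ attains its maximum modulus.

## 4. Proof of Theorem B

Here $P$ has smooth coefficients. Choose defining functions $y=(y_1,\dots,y_m)$ for $\Sigma$. Their Gram matrix for the form $|\nabla\cdot|^2$ is positive definite near $x_0$, since $\Sigma$ is noncharacteristic. After multiplying $y$ by its inverse square root, we may assume that it is the identity on $\Sigma$. We may also replace $r$ by the comparable function $|y|$.

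Put
$$G(r)=\int_r^1s^{1-m}(1-\sqrt s)\,ds .$$
Then $0\le G\le r^{1-m}$, $|\nabla G|\le Cr^{1-m}$, and
$$PG=G''+\frac{m-1}{r}G'+O(r^{1-m})=\tfrac12r^{1/2-m}+O(r^{1-m}).$$

On a small coordinate ball $B=\{|x|<a\}$ centred at $x_0$, let $\chi=(a^2-|x|^2)^{4m}\le1$. Then
$$|\nabla\chi|\le C\chi^{1-1/(4m)},\qquad P\chi\ge-C\chi^{1-1/(4m)}.$$
Put $\phi=\chi G$ and $O=\{x\in B\setminus\Sigma:\phi>t\}$, where $t\ge1$. On $O$ we have $\chi\ge r^m$, so
$$P\phi\ge\chi\big(\tfrac12r^{1/2-m}-Cr^{3/4-m}\big).$$
Fix $t$ so large that this is positive on $O$.

By hypothesis, for each $\nu>0$ the function $\log|u|+\nu\phi$ tends uniformly to $-\infty$ as $r\to0$. Apply the comparison principle on $O\cap\{r>\eta\}$ and let $\eta\to0$. This gives
$$\log|u|+\nu(\phi-t)\le\sup_B\log|u|\qquad\text{on }O .$$
Letting $\nu\to\infty$ shows that $u=0$ on $O$. Since $O\cup\Sigma$ is a neighbourhood of $x_0$, the function $u$ vanishes near $x_0$. By Lemma 2.3(b), it vanishes on the leaf through $x_0$. ∎

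## 5. Proof of Theorem C

We build a vector-valued function $u$ on a quadric that has size $\exp(-r^{-\alpha})$ and is CR up to a much smaller error. It is exactly CR for a connection with small curvature. The main task is to remove the curvature while keeping $u$ as a solution. The total space of the dual bundle then gives $M$.

Absorbing the error into the coefficients is a classical device in counterexamples to uniqueness. Coloured nets of Gaussian peak functions were used by Donaldson [Do].

### 5.1. The base manifold

Let $q=(|z_1|^2-|z_2|^2,\ 2\operatorname{Re}z_1\bar z_2,\ 2\operatorname{Im}z_1\bar z_2)$. Its components form a basis of the trace-free Hermitian forms on $\mathbb C^2$. On $X=\mathbb C^2_z\times(\mathbb R/2\pi\mathbb Z)^3_t$ put
$$\bar L_j=\partial_{\bar z_j}-i\,(\partial_{\bar z_j}q)\cdot\partial_t\qquad(j=1,2).$$
These fields are divergence-free and annihilate $z$ and $w=t+iq(z)$. They satisfy
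$$[\bar L_1,\bar L_2]=0,\qquad [L_j,\bar L_k]=-2i\,q_{j\bar k}\cdot\partial_t,\qquad\sum_j[L_j,\bar L_j]=0 .$$
We identify subsets of $\mathbb C^2$ with their preimages in $X$, and write $\bar Lv=(\bar L_1v,\bar L_2v)$. In this section $\Delta$ and $\nabla$ are the Euclidean operators on $\mathbb C^2$.

For $v\in C_c^\infty(X)$ and real $\psi(z)$, smooth near the support of $v$,
$$\tfrac12\int(\Delta\psi)\,e^{2\psi}|v|^2\le\int e^{2\psi}|\bar Lv|^2 .\tag{5.1}$$
Indeed, the operators $T_j=e^\psi\bar L_je^{-\psi}$ satisfy $\sum[T_j^*,T_j]=\frac12\Delta\psi$.

Let $S\subset\mathbb C^2$ be a real linear subspace of codimension $m$, and put
$$r=\operatorname{dist}(z,S),\qquad\varphi=-r^{-\alpha},\qquad\tau=r^{-\alpha-2},\qquad\delta=\tau^{-1/2}.$$
Then $\Delta\varphi=8\kappa\tau$, where $\kappa=\alpha(m-2-\alpha)/8>0$. Let
$$D=\{|z|<r_1\}\setminus S,\qquad D'=\{|z|<2r_1\}\setminus S .$$

We will choose, in this order, a large $R_0$, a large $R\ge2R_0$, and a small $r_1$. Until the end of §5.3, constants $c,C>0$ depend only on $m$, $\alpha$ and any displayed subscripts. The symbol $o(1)$ refers to $r_1\to0$ with the other parameters fixed. Note that $\delta/r=o(1)$ on $D'$.

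### 5.2. An approximate solution

Every real harmonic polynomial of degree at most two on $\mathbb C^2$ has the form $\operatorname{Re}p-\lambda\cdot q$, where $p$ is a holomorphic polynomial and $\lambda\in\mathbb R^3$.

For $y\in D'$, take the second-order Taylor polynomial of $\varphi$ at $y$ and subtract $\kappa\tau(y)|z-y|^2$. The result is harmonic. By adding $\lambda'\cdot q(z-y)$ with $|\lambda'|\le1$, we can make its coefficient $\lambda$ integral. We obtain a harmonic polynomial $h_y$ and a CR function on $X$,
$$E_y=e^{p_y(z)+i\lambda_y\cdot w},\qquad|E_y|=e^{h_y},$$
where $\lambda_y$ and the coefficients of $p_y$ are $O(\tau(y))$.

Put $d_y(z)=|z-y|/\delta(y)$. For $|z-y|\le r(y)/2$, Taylor's formula gives
$$\varphi-h_y=\kappa d_y^2+\omega_y,\qquad|\omega_y|+|z-y||\nabla\omega_y|\le C\Big(\frac{|z-y|}{r(y)}+\delta(y)^2\Big)d_y^2 .\tag{5.2}$$
Fix $c_0<\frac12$ so small that, for small $r_1$, on the ball $B_y=\{|z-y|<c_0r(y)\}$ we have
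$$\tfrac\kappa2d_y^2\le\varphi-h_y\le2\kappa d_y^2,\qquad|\nabla(\varphi-h_y)|\le C\sqrt\tau\,d_y .\tag{5.3}$$
Let $g_y=\chi_yE_y$, where $0\le\chi_y(z)\le1$ is a fixed cutoff function rescaled to $B_y$ and equal to $1$ on the concentric ball of half the radius.

Choose a maximal set $\Lambda\subset D'$ such that $|y-y'|\ge\min(\delta(y),\delta(y'))$ for distinct $y,y'\in\Lambda$. The sets $\{d_y\le1\}$, $y\in\Lambda$, cover $D'$.

Sums over $y$ evaluated at $z$ will always be restricted to those $y\in\Lambda$ with $z\in B_y$. For these $y$, $\delta(y)$ is comparable to $\delta(z)$. Hence at most $C(1+t)^4$ of them satisfy $d_y(z)\le t$, and
$$\sum_{d_y(z)\ge t}e^{-\mu d_y(z)^2}\le C_\mu e^{-\mu t^2/2}\qquad(\mu>0,\ t\ge0).\tag{5.4}$$

Take $R'$ large depending on $R$. Join distinct $y,y'\in\Lambda$ if $|y-y'|<R'\max(\delta(y),\delta(y'))$. For small $r_1$, the degrees of this graph are bounded in terms of $R'$. So there is a colouring $a:\Lambda\to\{1,\dots,N\}$ in which joined points have different colours. Define the column vector
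$$u=(u_1,\dots,u_N)^{\mathsf T},\qquad u_b=\sum_{a(y)=b}g_y .$$

On $\{d_y\le2R\}$, every other point $y'$ of colour $a(y)$ satisfies $d_{y'}\ge R'-2R$. By (5.3) and (5.4), a large choice of $R'$ ensures that
$$\tfrac12e^{h_y}\le|u_{a(y)}|\le2e^{h_y}\qquad\text{on }\{d_y\le2R\}.\tag{5.5}$$
It follows that $ce^\varphi\le|u|\le Ce^\varphi$ on $D'$. Each derivative of $u$ is bounded by a constant times $e^\varphi$ times a power of $\tau$. Thus $u$ extends smoothly by zero across $S$.

On the support of $\bar Lg_y$ we have $d_y^2\ge c|\varphi|$. Hence there is $\varepsilon>0$, **depending only on $m$ and $\alpha$**, such that for every multi-index $\gamma$,
$$|\partial^\gamma\bar Lu|\le C_\gamma e^{(1+3\varepsilon)\varphi}.\tag{5.6}$$

Let $\Pi$ be the pointwise orthogonal projection of $\mathbb C^N$ onto $u^\perp$. On $D$ we have
$$|(\Pi L_ju)_b|\le C\sqrt\tau\,e^\varphi\sum_{a(y)=b}e^{-\kappa d_y^2/4}.\tag{5.7}$$
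To see this, note that $L_jE_y=2(\partial_{z_j}h_y)E_y$. By (5.3), the components of $n_j=L_ju-2(\partial_{z_j}\varphi)u$ obey the bound in (5.7), and so do those of $\sqrt\tau\,u$. Finally,
$$\Pi L_ju=n_j-\frac{\langle n_j,u\rangle}{|u|^2}\,u,\qquad\frac{|\langle n_j,u\rangle|}{|u|^2}\le C\sqrt\tau .$$

### 5.3. The main estimate

Write $\|v\|_\varphi^2=\int e^{2\varepsilon\varphi}|v|^2$.

**Proposition 5.1.** *The parameters can be chosen so that*
$$\|\sqrt\tau\,s\|_\varphi\le C_{R_0}\|\Pi\bar Ls\|_\varphi$$
*for all $s\in C_c^\infty(D,\mathbb C^N)$ with $s\perp u$ pointwise.*

*Proof.* Put $\rho_j=\Pi\bar L_js$. Differentiating $\langle s,u\rangle=0$ gives
$$\bar L_js=\rho_j+\beta_ju,\qquad\beta_j=-\langle s,L_ju\rangle/|u|^2 .\tag{5.8}$$
By (5.1) with $\psi=\varepsilon\varphi$,
$$\|\sqrt\tau\,s\|_\varphi^2\le C\big(\|\rho\|_\varphi^2+\|\beta u\|_\varphi^2\big).\tag{5.9}$$
It remains to estimate $\beta u$.

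*Step 1: reduction to nearby colours.* For $y\in\Lambda$, let $a=a(y)$ and define
$$\sigma^y=s-\frac{s_a}{u_a}\,u\qquad\text{on }\{d_y\le R\}.$$
Call a colour $b$ *near* $y$ if $b=a(y')$ for some $y'$ with $d_y(y')\le R_0$. There are at most $C_{R_0}$ such colours.

On $D\cap\{d_y\le1\}$ we have $|\sigma^y|\le C|s|$. Since $s=\Pi\sigma^y$, we also have $\langle s,L_ju\rangle=\langle\sigma^y,\Pi L_ju\rangle$. If $b$ is not near $y$, every point $y'$ contributing to (5.7) satisfies $d_{y'}\ge cR_0$ on this set. So (5.4) and (5.7) give
$$|\beta u|\le C\sqrt\tau\Big(\sum_{b\text{ near }y}|\sigma^y_b|+e^{-cR_0^2}|s|\Big)\qquad\text{on }\{d_y\le1\}.$$
These sets cover $D$. Therefore
$$\|\beta u\|_\varphi^2\le C_{R_0}\sum_y\sum_{b\text{ near }y}\int_{d_y\le1}\tau e^{2\varepsilon\varphi}|\sigma_b^y|^2+Ce^{-cR_0^2}\|\sqrt\tau\,s\|_\varphi^2 .\tag{5.10}$$

*Step 2: estimate for a nearby colour.* Let $b=a(y')$ with $d_y(y')\le R_0$, and put $\theta=u_b/u_a$. Then $\sigma^y_b=s_b-\theta s_a$. When we differentiate, the terms containing $\beta$ cancel:
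$$\bar L_j\sigma_b^y=\rho_{j,b}-\theta\rho_{j,a}-s_a\bar L_j\theta .$$

On $\{d_y\le R\}$ we have $d_{y'}\le2R$, because $\delta(y')/\delta(y)=1+o(1)$. By (5.2),
$$h_{y'}-h_y=\kappa(d_y^2-d_{y'}^2)+o(1)\le2\kappa R_0d_y+o(1).$$
So, for small $r_1$, (5.5) and (5.6) give on this set
$$|\theta|\le Ce^{2\kappa R_0d_y},\qquad|\bar L\theta|\le C_Re^{3\varepsilon\varphi}\le1 .$$

Take $\psi=\varepsilon(\varphi+h_y)/2$. Since $h_y$ is harmonic, $\Delta\psi=4\varepsilon\kappa\tau$. By (5.3), $e^{2\psi}\ge ce^{2\varepsilon\varphi}$ on $\{d_y\le1\}$, while
$$e^{2\psi}(1+|\theta|)^2\le C_{R_0}\,e^{2\varepsilon\varphi}e^{-\varepsilon\kappa d_y^2/4}\qquad\text{on }\{d_y\le R\}.$$
Let $\chi(z)$ be a cutoff supported in $\{d_y<R\}$, equal to $1$ on $\{d_y\le R/2\}$, with $|\nabla\chi|\le C\sqrt\tau$. Applying (5.1) to $\chi\sigma_b^y$ yields
$$\int_{d_y\le1}\tau e^{2\varepsilon\varphi}|\sigma_b^y|^2\le C_{R_0}\int_{d_y<R}e^{2\varepsilon\varphi}e^{-\varepsilon\kappa d_y^2/4}\Big(|\rho|^2+|s|^2+\mathbf 1_{\{d_y\ge R/2\}}\tau|s|^2\Big).$$

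*Step 3: summation.* Insert this in (5.10) and sum over $y$ using (5.4). Since $\|s\|_\varphi=o(1)\|\sqrt\tau\,s\|_\varphi$, we obtain
$$\|\beta u\|_\varphi^2\le C_{R_0}\|\rho\|_\varphi^2+\Big(Ce^{-cR_0^2}+C_{R_0}e^{-cR^2}+o(1)\Big)\|\sqrt\tau\,s\|_\varphi^2 .$$
Choose $R_0$, then $R$, then $r_1$, so that the last term can be absorbed in (5.9). ∎

From now on $R_0,R,N,r_1$ are fixed, and constants may depend on them.

### 5.4. The linearized equation

Define $N\times N$ matrices $A_j$ and operators $D_j$ by
$$A_j=-\frac{(\bar L_ju)\,u^*}{|u|^2},\qquad D_j=\bar L_j+A_j .$$
Then $D_ju=0$, and $A_js=0$ whenever $s\perp u$. By (5.6), $A_j$ and all its derivatives are $O(e^{2\varepsilon\varphi})$. For row vectors $b$, put $D_j'b=\bar L_jb-bA_j$.

Let $\mathcal W^\ell$, with norm $\|\cdot\|_\ell$, be the space of functions on $X$ whose derivatives of order at most $\ell$ along the $L_j$ and $\bar L_j$ lie in $L^2$. The operator
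$$\square=\sum\bar L_jL_j=\sum\big((\operatorname{Re}L_j)^2+(\operatorname{Im}L_j)^2\big)$$
is locally the sub-Laplacian of a stratified group of step two. We use two facts about functions supported in a fixed compact set.

- **(F1)** If $v\in L^2$ and $\square v\in\mathcal W^\ell$, then $v\in\mathcal W^{\ell+2}$ and $\|v\|_{\ell+2}\le C_\ell(\|\square v\|_\ell+\|v\|_0)$. This is Folland's regularity theorem [Fo, §§4 and 6].
- **(F2)** The space $\mathcal W^{2\ell}$ embeds in the ordinary Sobolev space $H^\ell$, because the fields $\partial_t$ are combinations of commutators. Since $\dim X=7$, it follows that $\mathcal W^8\subset C^0$. Hence $\mathcal W^\ell$ is an algebra for $\ell\ge16$, and $\bigcap_\ell\mathcal W^\ell\subset C^\infty$.

Let $K=\{|z|\le r_1/2\}$. Fix a cutoff $\chi_0(z)$ equal to $1$ on $K$ and supported in $\{|z|<r_1\}$. Let $\mathcal E_\ell$ be the Banach space of row vectors $f$ supported in $K$ such that $fu=0$ and
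$$[f]_\ell:=\|e^{-\varepsilon\varphi}f\|_\ell<\infty .$$

**Lemma 5.2.** *There is a linear map $f\mapsto(b_1,b_2)$, defined on $\mathcal E_0$, such that*
$$b_ju=0,\qquad D_1'b_2-D_2'b_1=f\quad\text{on }D,$$
*and, for every $\ell\ge0$ and $f\in\mathcal E_\ell$,*
$$\|\chi_0e^{-3\varepsilon\varphi/4}b_j\|_{\ell+1}\le C_\ell[f]_\ell .$$

*Proof. Existence.* We use the standard $L^2$ duality method. Complete the test sections $s\perp u$ on $D$ in the norm $\|\Pi\bar Ls\|_\varphi$. By Proposition 5.1, (5.7) and (5.8), this norm controls $\|s\|_\varphi$ and $\|\bar Ls\|_\varphi$.

The Riesz representation theorem gives an element $s$ of the completion, of norm at most $C[f]_0$, such that
$$\int fs'=\sum_j\int e^{2\varepsilon\varphi}(\Pi\bar L_js)^*\,\bar L_js'$$
for all test sections $s'\perp u$. Put
$$b_1=e^{2\varepsilon\varphi}(\Pi\bar L_2s)^*,\qquad b_2=-e^{2\varepsilon\varphi}(\Pi\bar L_1s)^* .$$
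These depend linearly on $f$ and annihilate $u$. The identity
$$\int fs'=\int(b_1D_2s'-b_2D_1s')$$
holds for $s'\perp u$. It also holds for $s'=hu$ with $h\in C_c^\infty(D)$, since both sides then vanish. So it holds for all test sections, and this is the required equation.

*Regularity.* Call a smooth matrix function on $D$ *tempered* if it and each of its derivatives are bounded by some power of $1/r$. Let $v=e^{\varepsilon\varphi}s^*$. By (5.8),
$$e^{-\varepsilon\varphi}b_1=L_2v+v\Gamma_1,\qquad e^{-\varepsilon\varphi}b_2=-L_1v+v\Gamma_2$$
with tempered $\Gamma_1,\Gamma_2$. The equation becomes
$$\square v=-e^{-\varepsilon\varphi}f+Qv,\tag{5.11}$$
where $Qv$ is a linear combination of $v$, $L_jv$ and $\bar L_jv$ with tempered coefficients.

Consider any family of dyadic cutoffs $\chi_\nu(z)$, $\nu\ge1$. By this we mean that $r\asymp2^{-\nu}$ on the support of $\chi_\nu$, that all supports lie in one compact subset of $\{|z|<r_1\}$, and that $\partial^\gamma\chi_\nu=O(2^{\nu|\gamma|})$.

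For compactly supported $h$ we have $\|Lh\|_0=\|\bar Lh\|_0$, since $\sum[L_j,\bar L_j]=0$. The bound on $s$ therefore gives
$$\|\chi_\nu v\|_1\le C2^{C\nu}[f]_0 .$$
Let $\tilde\chi_\nu$ be dyadic cutoffs equal to $1$ near the support of $\chi_\nu$. By (F1) and (5.11), for $0\le i\le\ell$,
$$\|\chi_\nu v\|_{i+2}\le C_i2^{C_i\nu}\big(\|\tilde\chi_\nu v\|_{i+1}+[f]_i\big).$$
Induction on $i$ yields
$$\|\chi_\nu e^{-\varepsilon\varphi}b_j\|_{\ell+1}\le C_\ell2^{C_\ell\nu}[f]_\ell .$$
On the support of $\chi_\nu$, the function $e^{\varepsilon\varphi/4}$ and each of its derivatives are $O(2^{-k\nu})$ for every $k$. Multiply by this function and sum over a dyadic decomposition of $\chi_0$. The series converges in $\mathcal W^{\ell+1}$ and gives the estimate. ∎

### 5.5. Removing the curvature

The curvature $F=[D_1,D_2]$ is a matrix function with $Fu=0$. It and all its derivatives are $O(e^{2\varepsilon\varphi})$. For matrices $B_1,B_2$,
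$$[D_1+B_1,D_2+B_2]=D_1'B_2-D_2'B_1+\mathcal N(B),\tag{5.12}$$
where
$$\mathcal N(B)=F+A_1B_2-A_2B_1+B_1B_2-B_2B_1 .$$
If $B_1u=B_2u=0$, then $\mathcal N(B)u=0$.

For a matrix $f$ with rows in $\mathcal E_\ell$, let $B(f)$ be given by Lemma 5.2, applied row by row. For $r_0<r_1/2$, let $\zeta(z)$ be a fixed cutoff rescaled to $\{|z|<r_0\}$ and equal to $1$ on $\{|z|\le r_0/2\}$. Define
$$\Phi(f)=-\zeta\,\mathcal N(B(f)).$$
With $\tilde B_j=\chi_0e^{-3\varepsilon\varphi/4}B_j(f)$, we have
$$e^{-\varepsilon\varphi}\Phi(f)=-\zeta e^{\varepsilon\varphi/2}\Big(e^{-3\varepsilon\varphi/2}F+e^{-3\varepsilon\varphi/4}(A_1\tilde B_2-A_2\tilde B_1)+[\tilde B_1,\tilde B_2]\Big).$$

The coefficients $e^{-3\varepsilon\varphi/2}F$ and $e^{-3\varepsilon\varphi/4}A_j$ extend smoothly across $S$. By Lemma 5.2 and (F2), $\Phi$ maps $\mathcal E_\ell^N$ into $\mathcal E_{\ell+1}^N$ for every $\ell\ge16$.

Moreover $\zeta e^{\varepsilon\varphi/2}\to0$ in $C^\infty$ as $r_0\to0$, because $r\le r_0$ on its support. So for small $r_0$, the map $\Phi$ is a contraction of the closed unit ball of $\mathcal E_{16}^N$. Its fixed point $f$ lies in every $\mathcal E_\ell^N$. Hence $\tilde B_j$ is smooth, and $B_j=B_j(f)$ is smooth across $S$.

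Put $\hat A_j=A_j+B_j$. On $\{|z|<r_0/2\}\setminus S$, the right side of (5.12) equals $f-\Phi(f)=0$. By continuity,
$$[\bar L_1+\hat A_1,\bar L_2+\hat A_2]=0,\qquad(\bar L_j+\hat A_j)u=0\qquad\text{on }\{|z|<r_0/2\}.\tag{5.13}$$

### 5.6. The CR manifold

Let
$$M=\{(z,t,\eta)\in X\times\mathbb C^N:\ |z|<r_0/2,\ |\eta|<1\},$$
with $\eta$ a row vector. Let $T^{0,1}M$ be spanned by the fields $\partial/\partial\bar\eta_b$ and
$$Z_j=\bar L_j+\sum_b(\eta\hat A_j)_b\,\frac{\partial}{\partial\eta_b}\qquad(j=1,2).$$
These fields commute, by the first equation in (5.13). Together with their conjugates they are linearly independent. So they define a smooth, formally integrable CR structure of type $(N+2,3)$.

The bundle $HM$ contains all vectors tangent to the $\eta$-fibres. Modulo such vectors, $[\bar Z_j,Z_k]=[L_j,\bar L_k]$, and all other brackets of the frame fields and their conjugates vanish. Thus, up to a constant factor, the Levi forms are $(\lambda\cdot q)\oplus0$, where $\lambda\in\mathbb R^3$ parametrizes the characteristic covectors. They are trace-free in this frame, and they have eigenvalues of both signs when $\lambda\ne0$. Hence $M$ is weakly pseudoconcave and pseudoconcave.

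The submanifold $\Sigma=\{z\in S\}$ has codimension $m$. It is noncharacteristic, because $HM$ projects onto $T\mathbb C^2$.

Finally, let $U=\eta\,u(z,t)$. It is smooth, and it is CR by the second equation in (5.13). It satisfies $|U|\le Ce^{\varphi}=C\exp(-r^{-\alpha})$. Since $u\ne0$ off $S$, the function $U$ vanishes on no nonempty open set. ∎

## References

[AHNP] A. Altomani, C. D. Hill, M. Nacinovich, E. Porten, *Complex vector fields and hypoelliptic partial differential operators*, Ann. Inst. Fourier 60 (2010); arXiv:0807.4857.

[BT] M. S. Baouendi, F. Treves, *Unique continuation in CR manifolds and in hypo-analytic structures*, Ark. Mat. 26 (1988), 21–40.

[DCN] L. De Carli, M. Nacinovich, *Unique continuation in abstract pseudoconcave CR manifolds*, Ann. Scuola Norm. Sup. Pisa 27 (1998).

[Do] S. K. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996), 666–705.

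[Fo] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975), 161–207.

[Fu] B. Fuglede, *Harmonic morphisms between Riemannian manifolds*, Ann. Inst. Fourier 28 (1978), 107–144.

[HN00] C. D. Hill, M. Nacinovich, *A weak pseudoconcavity condition for abstract almost CR manifolds*, Invent. Math. 142 (2000), 251–283.

[HN03] C. D. Hill, M. Nacinovich, *Weak pseudoconcavity and the maximum modulus principle*, Ann. Mat. Pura Appl. 182 (2003); arXiv:0711.1548.

[NP17] M. Nacinovich, E. Porten, *Weak q-concavity conditions for CR manifolds*, Ann. Mat. Pura Appl. 196 (2017); arXiv:1611.02553.

[NP24] M. Nacinovich, E. Porten, *Locally approximable CR functions, a sharp maximum modulus principle and holomorphic extension*, arXiv:2402.19057.
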